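\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bD}{\mathbf D}
\newcommand{\supp}{\operatorname{supp}}

\title[Degree thresholds for exact polynomial BH contractivity]
{Smaller Degree Thresholds for Exact Contractivity in the Complex Polynomial Bohnenblust--Hille Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

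\subjclass[2020]{Primary 46G25; Secondary 42A05, 11B30, 05D10}
\keywords{Bohnenblust--Hille inequality, exact contractivity, sparse polynomials, flat polynomials, arithmetic progressions}

\begin{document}

\begin{abstract}
Pellegrino and Teixeira proved that, in high degree, the complex polynomial
Bohnenblust--Hille inequality holds with constant $1$ on a set of $N$
monomials exactly when their exponents contain no nontrivial three-term
arithmetic progression. Their degree threshold is doubly exponential in $N$.
We lower it to $\exp\exp(N^{o(1)})$, uniformly in the number of variables,
and retain their description of the equality cases and of the violating
polynomials. When the exponents vary in ranges of length $L$, we obtain the
explicit threshold $N^3(10LN^2)^L$. We also show that the description of the
violating polynomials requires degree at least
$\exp((\frac12-o(1))N\log N)$. The main step bounds how close to constant the
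modulus of a trigonometric polynomial with few terms can be.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

To solve Bohr's problem on the strip of uniform but not absolute convergence
of Dirichlet series, Bohnenblust and Hille \cite{BH} proved a dimension-free
estimate for the coefficients of a polynomial. Let
\[
 \M_{m,n}=\{\alpha\in\mathbb N_0^n:\alpha_1+\dots+\alpha_n=m\},
 \qquad q_m=\frac{2m}{m+1}.
\]
Their inequality says that every complex polynomial
$P(z)=\sum_{\alpha\in\M_{m,n}}a_\alpha z^\alpha$ satisfies
\begin{equation}\label{eq:BH}
 \|P\|_{\ell_{q_m}}\le D_m\|P\|_\infty,
\end{equation}
where $\|P\|_{\ell_p}$ is the $\ell_p$ norm of the coefficients,
$\|P\|_\infty$ is the maximum of $|P|$ on the torus $\mathbb T^n$, and $D_m$
does not depend on $n$. The best constants $D_m$ were shown to grow at most
exponentially in \cite{DFOOS}, subexponentially in \cite{BPS}, and at most
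polynomially in \cite{PTgrowth}. The last paper also gives
$\liminf D_m\ge2$.

Restrictions on the monomials lead to smaller constants. If each monomial
involves a bounded number of variables, the constants tend to $1$
\cite{CNS,DGMMM}. On any sequence of supports, the constant $1$ eventually
suffices for almost every choice of coefficients \cite{PTtypical}. This paper
concerns the supports on which it suffices for all coefficients.

Write $\supp P$ for the set of exponents with $a_\alpha\ne0$. For a nonempty
$\Lambda\subset\M_{m,n}$, let $D_m(\Lambda)\ge1$ be the best constant in
\eqref{eq:BH} among polynomials with $\supp P\subseteq\Lambda$. A
\emph{progression} with \emph{center} $\alpha$ is a triple
$\alpha-\beta,\alpha,\alpha+\beta$ with $\beta\in\mathbb Z^n\setminus\{0\}$.
We call $P$ \emph{violating} if $\|P\|_{\ell_{q_m}}>\|P\|_\infty$.

Pellegrino and Teixeira \cite[Theorem~A]{PT} proved that, for $|\Lambda|=N$
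and $m\ge M_N$, one has $D_m(\Lambda)=1$ if and only if $\Lambda$ is
progression-free. They also proved that the largest coefficient of a violating
polynomial is unique and sits at the center of a progression. Their threshold
satisfies
\[
 \log M_N\asymp2^N\log N,\qquad\text{so that}\qquad \log\log M_N\asymp N.
\]
The factor $2^N$ arises because their proof deletes the monomials one at a
time and takes a square root at each deletion. We know of no later
improvement. Our main result replaces the linear growth of $\log\log M_N$ by
growth slower than every power of $N$.

\begin{mainresult}\label{thm:A}
For every $\varepsilon>0$ there is $N_\varepsilon$ with the following
property. Let $N\ge N_\varepsilon$ and
\[
 m\ge\exp\exp(N^\varepsilon),
\]
let $n\ge1$, and let $\Lambda\subset\M_{m,n}$ be nonempty with
$|\Lambda|\le N$.
\begin{enumerate}
\item If $\Lambda$ is progression-free, then $D_m(\Lambda)=1$, and the only
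nonzero polynomials supported in $\Lambda$ with
$\|P\|_{\ell_{q_m}}=\|P\|_\infty$ are monomials.
\item If $\Lambda$ contains a progression, then $D_m(\Lambda)>1$.
\item If $P$ is violating and supported in $\Lambda$, then one of its
coefficients exceeds each of the others in modulus by a factor larger than
$4N^2$. The exponent of this coefficient is the center of a progression in
$\supp P$.
\end{enumerate}
\end{mainresult}

Part (2) is \cite[Lemma~2.1]{PT} and needs no threshold. Part (3) also yields
the criterion on the two largest coefficients in \cite[Theorem~B(1)]{PT} in
the new range of degrees.

When the exponents vary little, the threshold can be made explicit and much
smaller. We say that $\Lambda$ has \emph{width at most $L$} if each
coordinate, with at most one exception, varies over $\Lambda$ within an
interval of length $L$.

\begin{mainresult}\label{thm:B}
Let $N\ge3$ and $L\ge1$ be integers, and let $\Lambda\subset\M_{m,n}$ be
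nonempty, with $|\Lambda|\le N$ and width at most $L$. The conclusions of
Theorem~\ref{thm:A} hold whenever
\[
 m\ge N^3(10LN^2)^L.
\]
In particular, $m\ge10N^5$ suffices for multiaffine polynomials.
\end{mainresult}

That some dependence on $N$ is needed in part (3) is shown in
\cite[Theorem~B(2)]{PT}. The next result shows that this dependence is
superexponential, and that part (1) needs a growing threshold too.

\begin{mainresult}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Let $K\ge1$ and $2K\le m\le(K+1)!/40$. There is a violating
$m$-homogeneous polynomial with at most $2K+1$ terms, whose support has width
at most $2K$, and whose largest coefficient modulus occurs at least twice.
\item For all large $m$ there are $n$ and a progression-free set
$\Lambda\subset\M_{m,n}$ of width at most $1$ with $|\Lambda|\le2^{3m/2}$ and
$D_m(\Lambda)>1$.
\end{enumerate}
\end{mainresult}

Thus, for width at most $L$ and $N=L+1$, the logarithm of the optimal
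threshold has exact order $L\log L$. Without a restriction on the width, the
least threshold $M_N^*$ for the three conclusions of Theorem~\ref{thm:A}
satisfies
\begin{equation}\label{eq:gap}
 \bigl(\tfrac12-o(1)\bigr)N\log N\le\log M_N^*\le\exp\bigl(N^{o(1)}\bigr).
\end{equation}

\begin{remark}
We have not closed the gap in \eqref{eq:gap}. In particular, we do not know
whether $\log M_N^*$ is bounded by a power of $N$. For part (1) alone, our
lower bound on the threshold is only logarithmic in $N$. The proof of
Theorem~\ref{thm:A} uses compactness and gives no value for $N_\varepsilon$.
\end{remark}

As in \cite{PT}, the problem reduces to showing that a polynomial with few
terms and nearly constant modulus has a dominant coefficient. The quantitative
form of this statement is Theorem~\ref{thm:flat}. It is related to the problem
of sparse powers of polynomials \cite{SZ} and to sets with no unique sum
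\cite{Bedert,HY}, but we use no result from those works. One difficulty is
visible in characteristic two, where $f=\sum_{0\le i<N}x^{2^i}$ satisfies
$(f/x)(1+f)=1+x^{2^N-1}$. There two sparse polynomials are inverse to each
other to exponentially high order. Our proof excludes cancellation of this
kind over $\mathbb C$ by Bombieri's inequality for products of forms.

\section{Auxiliary results}\label{sec:auxiliary}

For a trigonometric polynomial $P=\sum_\alpha a_\alpha z^\alpha$ on
$\mathbb T^n$, denote the Fourier coefficients of $|P|^2$ by
\[
 \Gamma_\delta(P)=\sum_{\alpha-\beta=\delta}a_\alpha\overline{a_\beta},
 \qquad\text{and put}\qquad E(P)=\max_{\delta\ne0}|\Gamma_\delta(P)|.
\]
The first lemma is a version of the reflection argument of
\cite[Lemmas~2.4--2.6]{PT}.

\begin{lemma}\label{lem:reduction}
Let $m,N\ge3$. Let $P$ be an $m$-homogeneous polynomial with at least two and
at most $N$ terms, such that $\|P\|_{\ell_2}=1$ and
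$\|P\|_{\ell_{q_m}}\ge\|P\|_\infty$.
\begin{enumerate}
\item We have $E(P)\le N^{1/m}-1$.
\item If at most one coefficient has modulus at least $1/(5N^2)$, then $P$
satisfies the conclusion of Theorem~\ref{thm:A}\textup{(3)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Fourier coefficients of a nonnegative function are bounded by its
mean. Applied to $\|P\|_\infty^2-|P|^2$, this gives
$E(P)\le\|P\|_\infty^2-1$. By H\"older's inequality,
$\|P\|_\infty\le\|P\|_{\ell_{q_m}}\le N^{1/(2m)}$.

(2) The largest coefficient $a_\alpha$ satisfies $|a_\alpha|>4/5$. Write
$P=a_\alpha z^\alpha(1+F)$ with $F=\sum_{\beta\ne0}b_\beta z^\beta$. Then
$y=\max|b_\beta|$ satisfies $0<y<1/(4N^2)$, which is the first assertion. Put
$u=\sum|b_\beta|^{q_m}$. Since $q_m\ge3/2$, we have $u\le Ny^{3/2}\le1$ and
\[
 |1+F|^2\le(1+u)^{2/q_m}\le(1+u)^{4/3}\le1+2u\qquad\text{on }\mathbb T^n.
\]
Hence $u-\operatorname{Re}F\ge0$. If $\alpha$ is not a center, then $F$ has no
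two opposite frequencies. For $\beta\in\supp F$, the Fourier coefficient of
$u-\operatorname{Re}F$ at $\beta$ is then $-b_\beta/2$. It follows that
$y\le2u\le2Ny^{3/2}$, contrary to $y<1/(4N^2)$.
\end{proof}

A map $\phi$ on a subset of $\mathbb Z^n$ is a \emph{Freiman map} if
$\phi(\alpha)-\phi(\beta)$ depends only on $\alpha-\beta$.

\begin{lemma}\label{lem:annulus}
Let $P$ be a trigonometric polynomial with $\|P\|_{\ell_2}\le1$, and let
$\phi:\supp P\to\{0,\dots,L\}$ be a Freiman map. Suppose that
$\phi(\alpha_1)\ne\phi(\alpha_2)$ and $|a_{\alpha_1}|,|a_{\alpha_2}|\ge b>0$.
Then
\[
 \sum_{\delta\ne0}|\Gamma_\delta(P)|\ge\|P\|_{\ell_2}^2\Bigl(\frac b{2L}\Bigr)^L.
\]
\end{lemma}

\begin{proof}
Normalizing $P$ only increases its coefficients, so we may assume
$\|P\|_{\ell_2}=1$. Suppose that the sum is less than $r^L$, where
$r=b/(2L)$. For $z\in\mathbb T^n$ put
$p_z(w)=\sum a_\alpha z^\alpha w^{\phi(\alpha)}$. Then
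\[
 p_z(w)\,\overline{p_z(1/\overline w)}
 =1+\sum_{\delta\ne0}\Gamma_\delta(P)z^\delta w^{j(\delta)}
\]
for some integers $|j(\delta)|\le L$. So $p_z$ has no zero in
$r\le|w|\le1/r$. As $\mathbb T^n$ is connected, the number $j_0$ of zeros of
$p_z$ in the unit disc does not depend on $z$. We may therefore write
\[
 p_z(w)=\gamma(z)w^{j_0}\prod_i(1-\zeta_iw^{\pm1}),\qquad|\zeta_i|<r,
\]
with at most $L$ factors. Jensen's formula gives
$|\gamma(z)|\le\|p_z\|_{L^2(\mathbb T)}$. Also $(1+r)^L-1\le e^{b/2}-1<b$.
Parseval's identity, first in $w$ and then in $z$, now gives
\[
 \sum_{\phi(\alpha)\ne j_0}|a_\alpha|^2
 \le(e^{b/2}-1)^2\int_{\mathbb T^n}\|p_z\|_{L^2(\mathbb T)}^2\,dz<b^2.
\]
This is impossible, since $\alpha_1$ or $\alpha_2$ occurs in the sum.
\end{proof}

For a finite set $B\subset\mathbb Z^n$ and an integer $R\ge1$, let
\[
 \langle B\rangle_R=\Bigl\{\sum_{\beta\in B}k_\beta\beta:
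 k_\beta\in\mathbb Z,\ \sum_{\beta\in B}|k_\beta|\le R\Bigr\}.
\]

\begin{lemma}\label{lem:freiman}
Let $\alpha_1,\alpha_2$ be distinct points of a set
$\Lambda\subset\langle B\rangle_R$. There is a Freiman map
$\phi:\Lambda\to\{0,\dots,(4R)^{|B|}\}$ with
$\phi(\alpha_1)\ne\phi(\alpha_2)$.
\end{lemma}

\begin{proof}
For each $\alpha\in\Lambda$ choose a coefficient vector
$x(\alpha)\in\mathbb Z^B$ representing it, with $\ell_1$ norm at most $R$.
Consider the vectors $x(\alpha)-x(\beta)-x(\alpha')+x(\beta')$ with
$\alpha-\beta=\alpha'-\beta'$, and select a basis $w_1,\dots,w_r$ of their
span from among them. They all represent $0$, so
$v=x(\alpha_1)-x(\alpha_2)$ is not in this span. Choose a nonzero maximal
minor of the matrix with rows $w_1,\dots,w_r,v$, and let $\psi(y)$ be the same
minor with $y$ in place of $v$. Then $\psi\circ x$ is an integer-valued
Freiman map separating $\alpha_1$ and $\alpha_2$. By Hadamard's inequality its
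modulus is at most $(4R)^rR\le(4R)^{|B|}/4$. Add a constant to obtain $\phi$.
\end{proof}

We use two published inequalities. The Mahler measure
$\mathsf M(P)=\exp\int_{\mathbb T^n}\log|P|$ is multiplicative and is at most
$\|P\|_\infty$. By Dobrowolski and Smyth \cite[Corollary~2]{DS}, a Laurent
polynomial with at most $N$ terms satisfies
\begin{equation}\label{eq:mahler}
 \mathsf M(P)\ge2^{-N}\max_\alpha|a_\alpha|.
\end{equation}
Next, give polynomials the Hilbert norm in which monomials are orthogonal and
$\|x^\gamma\|^2=\prod_i\gamma_i!$. For complex forms $f,g$ of degrees $d,e$,
Bombieri's inequality and its companion upper bound \cite{BBEM,Reznick} read
\begin{equation}\label{eq:bombieri}
 \|f\|^2\|g\|^2\le\|fg\|^2\le\binom{d+e}{d}\|f\|^2\|g\|^2.
\end{equation}
We combine \eqref{eq:bombieri} with a rescaling of the variables of the type
used by Kempf and Ness \cite{KN}.

\begin{lemma}\label{lem:permanent}
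Let $d,e\ge1$ and $k>2^{d+e}d$. Let a set $V$ be partitioned into sets
$S_1,\dots,S_k$ of size $d$ and $T_1,\dots,T_k$ of size $e$. Let complex
numbers $f_S$ and $g_T$ be given for all $S,T\subset V$ with $|S|=d$ and
$|T|=e$. If $\prod_if_{S_i}g_{T_i}\ne0$, then
\[
 \Phi_W:=\sum_{S\subset W,\ |S|=d}f_S\,g_{W\setminus S}\ne0
\]
for some $W\subset V$ with $|W|=d+e$.
\end{lemma}

\begin{proof}
Let $f=\sum f_S\prod_{v\in S}x_v$ and $g=\sum g_T\prod_{v\in T}x_v$. If all
$\Phi_W$ vanish, then every monomial of $fg$ is divisible by a square. This
property persists in the forms $f_y,g_y$ obtained by the substitution
$x_v\mapsto e^{y_v/2}x_v$, where $y\in\mathbb R^V$. The function
\[
 \Psi(y)=\log\|f_y\|^2+\log\|g_y\|^2-\frac1k\sum_{v\in V}y_v
\]
is at least $\frac1k\sum_i\log|f_{S_i}g_{T_i}|^2$, because a sum of
nonnegative terms dominates the geometric mean of any $k$ of them. A smooth
function bounded below has points of arbitrarily small gradient. Replace $f,g$
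by $f_y/\|f_y\|$, $g_y/\|g_y\|$ at such a point, and put
$p_v=\|\partial_vf\|^2$ and $p'_v=\|\partial_vg\|^2$. Then $\sum_vp_v=d$.
Since $\partial_v\Psi=p_v+p'_v-1/k$, we may assume that $p'_v\le2/k$ for all
$v$.

The part of $fg$ divisible by $x_v^2$ is
$x_v^2\,\partial_vf\,\partial_vg$. Both halves of \eqref{eq:bombieri} now give
\[
 1\le\|fg\|^2\le2\sum_v\|\partial_vf\,\partial_vg\|^2
 \le2^{d+e-1}\sum_vp_vp'_v\le\frac{2^{d+e}d}{k}<1,
\]
a contradiction.
\end{proof}

The last lemma is classical and goes back to Mostowski \cite{Mostowski}. Let
the group of increasing bijections of $\mathbb Q$ act on a set containing an
element $a$. A finite set $S\subset\mathbb Q$ \emph{determines} $a$ if every
bijection in the group that fixes $S$ pointwise also fixes $a$.

\begin{lemma}\label{lem:least}
If some finite set determines $a$, then there is a determining set $\sigma(a)$
contained in all the others.
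\end{lemma}

\begin{proof}
Let $S$ and $T$ determine $a$, and let $q\in S\setminus T$. It suffices to
show that $S_0=S\setminus\{q\}$ determines $a$. If $\psi$ fixes $S_0$
pointwise, then $\psi a$ depends only on $\psi q$; call it $a(\psi q)$. Some
$\psi$ fixes $S_0\cup T$ pointwise and moves $q$ to a point $q'>q$. Hence
$a(q')=a(q)$. The pointwise stabilizer of $S_0$ is transitive on increasing
pairs in the interval of $\mathbb Q\setminus S_0$ that contains $q$. So
$a(\cdot)$ is constant on that interval.
\end{proof}

\section{Nearly flat polynomials with few terms}\label{sec:flat}

\begin{theorem}\label{thm:flat}
Fix an integer $C\ge1$. For every sufficiently large integer $s$, the
following holds with $N=s^C$. If a trigonometric polynomial $P$, in any number
of variables, has at most $N$ terms, satisfies $\|P\|_{\ell_2}=1$, and has two
coefficients of modulus at least $N^{-3}$, then
\[
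 E(P)>\exp\bigl(-\exp(s^{10})\bigr).
\]
\end{theorem}

Suppose that there is a counterexample $P$ for each $s$ in an infinite set,
and write $\Lambda=\supp P$. From now on $s$ belongs to this set and is large
in terms of $C$ and of any other parameter declared fixed. The constants
$C_1,C_2,C_3$ depend only on $C$.

We first group the exponents into clusters. We then find long families of
clusters whose partial sums have few decompositions. In a limit of these
families, each cluster depends on a bounded set of indices, and the clusters
with the largest such sets combine like multiaffine monomials. The smallness
of $E(P)$ will then contradict Lemma~\ref{lem:permanent}.

\subsection{Clusters}

Put $\Lambda_t=\{\alpha\in\Lambda:|a_\alpha|\ge e^{-t}\}$. Given
$B\subset\Lambda$ and an integer $\rho\ge1$, join two points of a finite set
$X\subset\mathbb Z^n$ if their difference lies in $\langle B\rangle_\rho$. We
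call the components of this graph the \emph{$(B,\rho)$-components} of $X$. Two
points of one component differ by an element of $\langle B\rangle_{\rho|X|}$.
Let $\nu(B,\rho,t)$ be the number of $(B,\rho)$-components of $\Lambda$ that
meet $\Lambda_t$.

Start with $(B,\rho,t)=(\varnothing,1,\exp(s^{10}))$. As long as some
$B'\subset\Lambda$ with $|B'|\le s^2$ satisfies
\begin{equation}\label{eq:step}
 \nu(B\cup B',\,sN^s\rho,\,t/s)<(1-1/s)\,\nu(B,\rho,t),
\end{equation}
replace $(B,\rho,t)$ by the triple on the left. The set $\Lambda_t$ stays
nonempty during the first $s^2$ steps, while $N(1-1/s)^{s^2}<1$. So the
process stops within $s^2$ steps. Fix the final triple and put
$\nu=\nu(B,\rho,t)$. We have
\begin{equation}\label{eq:sizes}
 |B|\le s^4,\qquad\rho\le\exp(s^4),\qquad\exp(s^9)\le t\le\exp(s^{10}).
\end{equation}
Let $Q=\sum_{\alpha\in\Lambda_t}a_\alpha z^\alpha$. Since $E(P)\le e^{-t}$ and
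$|\Gamma_\delta(Q)-\Gamma_\delta(P)|\le Ne^{-t}$,
\begin{equation}\label{eq:Qflat}
 \sum_{\delta\ne0}|\Gamma_\delta(Q)|\le2N^3e^{-t}.
\end{equation}

Let $\cG_{j,l}$ be the set of $(B,\rho)$-components of the sumset
$j\Lambda-l\Lambda$. The sum of two components lies in a single component of
the corresponding sumset. This makes the formal disjoint union
$\cG=\bigsqcup_{j,l\ge0}\cG_{j,l}$ a commutative monoid. We shall not assume
that it is cancellative.

Let $\cC^+\subset\cG_{1,0}$ consist of the $\nu$ components that meet
$\Lambda_t$, and let $\cC^-=\{-c:c\in\cC^+\}\subset\cG_{0,1}$. The elements of
$\cC=\cC^+\sqcup\cC^-$ are the positive and negative \emph{clusters}. For
$c\in\cC^+$ choose a point $\lambda_c\in c$, and put
$\lambda_{-c}=-\lambda_c$. For clusters $c_i,c_i'$ and $j\le s$,
\begin{equation}\label{eq:lift}
 \sum_{i=1}^jc_i=\sum_{i=1}^jc_i'\ \text{ in }\cG
 \quad\Longrightarrow\quad
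 \sum_{i=1}^j(\lambda_{c_i}-\lambda_{c_i'})\in\langle B\rangle_{\rho N^s}.
\end{equation}

For $\cE\subset\cC$, let $B(\cE)$ be the union of $B$ and the points
$\lambda_c$ with $c\in\cC^+$ and $\{c,-c\}\cap\cE\ne\varnothing$. If
$c\in\cC^+$, we call both $c$ and $-c$ \emph{isolated over $\cE$} when $c$
meets $\Lambda_{t/s}$ and
\[
 \lambda_c-\lambda_{c'}\notin\langle B(\cE)\rangle_{sN^s\rho}
 \qquad\text{for all }c'\in\cC^+\setminus\{c\}.
\]
A cluster isolated over $\cE$ is isolated over every subset of $\cE$.

\begin{lemma}\label{lem:clusters}
\leavevmode
\begin{enumerate}
\item We have $\nu\ge s$.
\item If $|\cE|\le s^2$, then at most $2\nu/s$ clusters of each sign fail to
be isolated over $\cE$.
\item Suppose that $c_1+\dots+c_j=c_1'+\dots+c_j'$ with $j\le s$, that $c_1$
and $c_1'$ have the same sign, and that all other terms lie in $\cE$. If $c_1$
is isolated over $\cE$, then $c_1=c_1'$.
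\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\nu<s$, then $\Lambda_t\subset\langle B(\cC)\rangle_{\rho N+1}$ and
$|B(\cC)|\le s^4+s$. By Lemma~\ref{lem:freiman} and \eqref{eq:sizes}, the
exponents of the two large coefficients are separated by a Freiman map
$\Lambda_t\to\{0,\dots,L\}$ with $L\le\exp(5s^8)$. Lemma~\ref{lem:annulus} and
\eqref{eq:Qflat} give $2N^3e^{-t}\ge N^{-6}(2LN^3)^{-L}$. Hence
$t\le\exp(6s^8)$, contrary to \eqref{eq:sizes}.

(2) Since \eqref{eq:step} fails, there are $\nu'\ge(1-1/s)\nu$ components of
$\Lambda$ for the pair $(B(\cE),sN^s\rho)$ that meet $\Lambda_{t/s}$. Each
contains a positive cluster meeting $\Lambda_{t/s}$. Suppose that $\nu_1$ of
them contain only one positive cluster. These $\nu_1$ clusters are isolated,
and $\nu_1+2(\nu'-\nu_1)\le\nu$. Thus $\nu_1\ge(1-2/s)\nu$.

(3) By \eqref{eq:lift},
$\lambda_{c_1}-\lambda_{c_1'}\in\langle B(\cE)\rangle_{\rho N^s+2s}$, and
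$\rho N^s+2s\le sN^s\rho$.
\end{proof}

\subsection{Counting sums of clusters}

Let $\cT_k\subset\cG_{k,k}$ be the set of sums of $k$ positive and $k$
negative clusters. Clearly $|\cT_k|\le\nu^{2k}$. We show that this is nearly
attained. The proof uses the Shannon entropy $H$ of a random walk, in the
spirit of \cite{KV}.

\begin{lemma}\label{lem:sums}
For each fixed $k\ge1$ and all large $s$, we have
$|\cT_k|\ge\nu^{2k}(3k)^{-C_2k}$.
\end{lemma}

\begin{proof}
Let $X_1,X_2,\dots$ be independent and uniform on $\cC$. Put
$S_j=X_1+\dots+X_j$ and $h_j=H(S_j)/j$, so that
$0\le h_j\le\log(2\nu)\le(C+1)\log s$. Let $C_1=2C+2$, and choose
$K\in\{1,\dots,s\}$ to maximize $h_K+C_1\log K$. Comparison with $s$ shows
that $K\ge\sqrt s$. Put $r=3k$ and $\ell=\lfloor K/r\rfloor$. As $S_K$ is the
sum of $S_\ell$ and an independent copy of $S_{K-\ell}$,
\begin{equation}\label{eq:entropy}
\begin{aligned}
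 H(S_\ell\mid S_K)&\le\ell h_\ell+(K-\ell)h_{K-\ell}-Kh_K\\
 &\le C_1\Bigl(\ell\log\frac K\ell+(K-\ell)\log\frac K{K-\ell}\Bigr)
 \le C_1\ell\log(2er).
\end{aligned}
\end{equation}

Split $X_1,\dots,X_{r\ell}$ into $\ell$ blocks of length $r$. Let $Y_b$ be the
first term of block $b$ and $Z_b$ the sum of that block. Put $Y=\sum_bY_b$ and
$Z=(Z_b)_b$. The pair $(Y,S_K)$ has the law of $(S_\ell,S_K)$. Moreover, $S_K$
is a function of $Z$ and of terms independent of $(Y,Z)$. Hence
\begin{equation}\label{eq:YZ}
 H(Y\mid Z)\le H(S_\ell\mid S_K).
\end{equation}

Fix an integer $F>r^{16C_1r}$. For each $b$, draw $F-1$ further independent
samples from the conditional law of $Y_b$ given $Z_b$. Insert $Y_b$ among them
at a uniformly random position, and call the resulting list $\cL_b$. The
triples $(Y_b,Z_b,\cL_b)$ are independent and identically distributed. Given
$Z_b$ and $\cL_b$, the cluster $Y_b$ is a uniformly chosen entry of $\cL_b$.

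Each entry of $\cL_b$ is uniform on $\cC$ and independent of the other lists,
which have at most $s^2$ entries in total. By Lemma~\ref{lem:clusters}(2),
with probability at least $1-2F/s$ all entries of $\cL_b$ are isolated over
the union of the other lists. In that case Lemma~\ref{lem:clusters}(3) shows
that $Y_b$ is determined by its sign, by $Y$, and by the lists. Therefore
\[
 \ell H(Y_1\mid Z_1,\cL_1)
 =H\bigl((Y_b)_b\mid Z,(\cL_b)_b\bigr)
 \le H(Y\mid Z)+\ell\log2+\ell\,\frac{2F}s\log F.
\]
With \eqref{eq:entropy} and \eqref{eq:YZ}, this gives
$H(Y_1\mid Z_1,\cL_1)\le C_1\log(2er)+2$.

Let $p(c\mid z)=\mathbb P(X_1=c\mid S_r=z)$. Given $Y_1$ and $Z_1$, the
relative frequency of $Y_1$ in $\cL_1$ has mean at most
$p(Y_1\mid Z_1)+1/F$. Jensen's inequality and symmetry give, for $i\le r$,
\[
 \mathbb E\min\Bigl\{\log\frac1{p(X_i\mid S_r)},\,\log F\Bigr\}
 \le H(Y_1\mid Z_1,\cL_1)+\log2\le4C_1\log r.
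\]
By Markov's inequality, with probability at least $3/4$ these $r$ minima have
sum at most $16C_1r\log r$. This is less than $\log F$, so on that event
\begin{equation}\label{eq:product}
 \prod_{i=1}^rp(X_i\mid S_r)\ge r^{-16C_1r}.
\end{equation}
At most $r^{16C_1r}$ tuples with a given sum satisfy \eqref{eq:product},
because the products $\prod_ip(c_i\mid z)$ add up to $1$ over $\cC^r$.

By Chebyshev's inequality, with probability at least $1/2$ each sign occurs at
least $k$ times among $X_1,\dots,X_r$. Hence the tuples with this property
have at least $\frac14(2\nu)^{3k}r^{-16C_1r}$ distinct sums. Each such sum is
an element of $\cT_k$ plus $k$ clusters, so there are at most
$|\cT_k|(2\nu)^k$ of them. The lemma follows with $C_2=48C_1$.
\end{proof}

\subsection{Families with few decompositions}

For $x\in\cG$, let $\cD(x)$ be the set of clusters that occur in some
representation of $x$ as a sum of clusters. Given a family of pairs
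$(u_i,v_i)\in\cC^+\times\cC^-$, write
\[
 \cD(I)=\cD\Bigl(\sum_{i\in I}(u_i+v_i)\Bigr),\qquad\cD(\varnothing)=\varnothing.
\]
These sets increase with $I$.

\begin{lemma}\label{lem:family}
For each fixed $j$ and all large $s$, there is a family $(u_i,v_i)_{i=1}^j$ of
$2j$ distinct clusters such that, for all disjoint
$I,I'\subset\{1,\dots,j\}$,
\begin{enumerate}
\item $|\cD(I)|\le(2|I|)^{C_3}$;
\item every cluster in $\cD(I)$ is isolated over $\cD(I')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k_0=8j^3$ and $k_1=3k_0^2$. For $k\le k_1$ let
$g_k=\frac1k\log(\nu^{2k}/|\cT_k|)$. By Lemma~\ref{lem:sums},
$0\le g_k\le C_2\log(3k)$. Choose $k\le k_1$ to minimize $g_k-2C_2\log k$.
Comparison with $k_1$ shows that $k\ge k_0$. For $1\le p<k$, minimality gives
\[
 \log\frac{|\cT_p|\,|\cT_{k-p}|}{|\cT_k|}
 =kg_k-pg_p-(k-p)g_{k-p}\le2C_2\,p\log\frac{ek}p.
\]

We now choose $x\in\cT_k$ by discarding three exceptional sets. First, let
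$d_p(x)$ count the $y\in\cT_p$ with $x\in y+\cT_{k-p}$. The mean of $d_p$ over
$\cT_k$ is at most $|\cT_p||\cT_{k-p}|/|\cT_k|$. By Markov's inequality and
$\sum_{p\ge1}4^{-p}=1/3$, all but a third of the $x$ satisfy
\begin{equation}\label{eq:dp}
 d_p(x)\le(6k/p)^{2C_2p}\qquad(1\le p<k).
\end{equation}
Second, the mean number of representations of $x$ by tuples in
$(\cC^+)^k\times(\cC^-)^k$ is at most $(3k)^{C_2k}$. So all but a quarter of
the $x$ satisfy $|\cD(x)|\le s$.

Third, call such a tuple \emph{bad} if two entries coincide, or if for some
entry $c$ the sum $y$ of the other entries has $|\cD(y)|\le s$ and $c$ is not
isolated over $\cD(y)$. By Lemma~\ref{lem:clusters}(1) and (2), at most
$(k^2+4k)\nu^{2k}/s$ tuples are bad. By Lemma~\ref{lem:sums}, this is less
than $|\cT_k|/4$ for large $s$.

Hence some $x$ satisfies \eqref{eq:dp}, has $|\cD(x)|\le s$, and has no bad
representation. Fix a representation $x=\sum_{i=1}^k(u_i+v_i)$; its terms are
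distinct. Let $I,I'$ be disjoint and $c\in\cD(I)$. Then $c$ occurs in a
representation of $x$ that retains the terms indexed by $I'$. The sum $y$ of
its other entries satisfies $\cD(I')\subset\cD(y)\subset\cD(x)$. So $c$ is
isolated over $\cD(I')$, and (2) holds for the whole family of length $k$.

Put $C_3=15C_2$, and call $I$ \emph{rich} if $|\cD(I)|>(2|I|)^{C_3}$. Fix
$1\le i\le j$ and let $p=\lfloor k/(8i^3)\rfloor\ge k/(16i^3)$. Suppose that
$I_1,\dots,I_p$ are disjoint rich sets of size $i$. For each $b$, select a
sign shared by at least half of $\cD(I_b)$. Fix also a term $w_b$ of the
opposite sign from our representation, using $p$ distinct indices outside
$\bigcup_bI_b$. For any choice of clusters $c_b\in\cD(I_b)$ with the selected
signs, $\sum_b(c_b+w_b)$ is counted by $d_p(x)$. Different choices give
different sums, by (2) and Lemma~\ref{lem:clusters}(3). Thus \eqref{eq:dp}
yields $\frac12(2i)^{C_3}<(96i^3)^{2C_2}$, which is false.

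A maximal disjoint collection of rich sets of size $i$ therefore covers at
most $k/(8i^2)$ indices. Remove these indices for every $i\le j$. More than
$k/2$ indices remain, and any $j$ of them give the required family.
\end{proof}

\subsection{A symmetric limit}

We pass to a limit by the method of indiscernibles \cite{EM}. Fix a linear
order on $\cC$. In a family from Lemma~\ref{lem:family}, the \emph{pattern} of
an index set $I$ is the isomorphism type of the ordered set $\cD(I)$ with the
following data:
\begin{itemize}
\item the signs of its elements;
\item the elements $u_i,v_i$ for $i\in I$, and the subsets $\cD(I')$ for
$I'\subset I$, with indices labelled by their rank in $I$;
\item all relations $c_1+c_2=c_3+c_4$ among its elements that hold in
$\cG_{1,1}$.
\end{itemize}
By Lemma~\ref{lem:family}(1), there are finitely many patterns for each value
of $|I|$, independently of $s$. Ramsey's theorem lets us pass to subfamilies,
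of any fixed length, in which the pattern of $I$ depends only on $|I|$. By
K\"onig's lemma there are patterns $\Pi_1,\Pi_2,\dots$ with the following
property. For every $j$ and infinitely many $s$, Lemma~\ref{lem:family} holds
for a family of length $j$ in which each nonempty $I$ has pattern $\Pi_{|I|}$.

For each finite nonempty $I\subset\mathbb Q$, let $\bD(I)$ be a copy of
$\Pi_{|I|}$ with indices in $I$. Isomorphisms between finite ordered sets are
unique, so these copies fit together into one structure
$\bD=\bigcup_I\bD(I)=\bD^+\sqcup\bD^-$. Each $\bD(I)$ is realized by actual
clusters for infinitely many $s$. An increasing bijection $\psi$ of
$\mathbb Q$ induces an automorphism of $\bD$ that maps $\bD(I)$ onto
$\bD(\psi I)$. If $\psi$ fixes $I$ pointwise, then it fixes $\bD(I)$
pointwise.

Let $A$ be the abelian group generated by $\bD$, subject to the recorded
relations $c_1+c_2=c_3+c_4$. The increasing bijections act on $A$, and every
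$a\in A$ is determined by a finite set. Lemma~\ref{lem:least} provides a least
such set $\sigma(a)$. Directly from the definition,
\begin{equation}\label{eq:sigma}
 \sigma(a\pm a')\subset\sigma(a)\cup\sigma(a'),\qquad
 \sigma(\psi a)=\psi\sigma(a).
\end{equation}

\begin{lemma}\label{lem:limit}
\leavevmode
\begin{enumerate}
\item If $c,c'\in\bD$ have the same sign and $\sigma(c-c')=\varnothing$, then
$c=c'$ in $\bD$.
\item The numbers $d^\pm=\max_{c\in\bD^\pm}|\sigma(c)|$ exist and satisfy
$1\le d^\pm\le C_3$.
\item If $c,c'\in\bD$ and $\sigma(c)\cap\sigma(c')=\varnothing$, then
$c\in\bD(I)$ and $c'\in\bD(I')$ for some disjoint $I,I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $I$ with $c,c'\in\bD(I)$, and $\psi$ with
$\psi I\cap I=\varnothing$. Then $c-c'=\psi c-\psi c'$ in $A$. This equality
follows from a fixed number $\ell$ of defining relations, counted with
multiplicity. They all lie in one $\bD(J)$ with $J\supset I\cup\psi I$.
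Realize $\bD(J)$ with $s\ge\ell+2$. By \eqref{eq:lift},
\[
 \lambda_c-\lambda_{c'}-\lambda_{\psi c}+\lambda_{\psi c'}
 \in\langle B\rangle_{\ell\rho N^s}.
\]
Since $c$ is isolated over $\cD(\psi I)$, we get $c=c'$.

(2) If $\sigma(u_0)$ were empty, then $u_0=u_1$ in $A$, and hence in $\bD$ by
(1). This is false, and the same argument applies to $v_0$. For the upper
bound, let $c\in\bD(I)$, so that $\sigma(c)\subset I$. Form $J$ by replacing
each point of $I$ with $p$ nearby points. Every choice of one point from each
group is the image of $I$ under some $\psi$. The resulting elements
$\psi c\in\bD(J)$ have $p^{|\sigma(c)|}$ different sets $\sigma(\psi c)$.
Hence $p^{|\sigma(c)|}\le(2p|I|)^{C_3}$ for all $p$, and
$|\sigma(c)|\le C_3$.

(3) Let $c\in\bD(I)$ and $c'\in\bD(I')$. A bijection fixing $\sigma(c)$
pointwise fixes $c$ in $A$, and hence in $\bD$ by (1). Use one to move
$I\setminus\sigma(c)$ off $\sigma(c')$. Then use a bijection fixing
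$\sigma(c')$ pointwise to move $I'\setminus\sigma(c')$ off the new $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}

Fix $k>2^{d^++d^-}d^+$. By translating elements at which the maxima $d^\pm$
are attained, choose $c_1^\pm,\dots,c_k^\pm\in\bD^\pm$ such that the $2k$ sets
$\sigma(c_i^\pm)$ are pairwise disjoint and have sizes $d^\pm$. Let $V$ be
their union, and put $\xi=\sum_i(c_i^++c_i^-)\in A$. Call $c\in\bD^\pm$
\emph{admissible} if
\[
 |\sigma(c)|=d^\pm,\qquad\sigma(c)\subset V,\qquad
 \sigma(\xi-c)\cap\sigma(c)=\varnothing.
\]
By \eqref{eq:sigma}, every $c_i^\pm$ is admissible.

An admissible element is determined by its sign and its set $\sigma$. Indeed,
suppose that $c,c'$ are admissible, with the same sign and
$\sigma(c)=\sigma(c')=S$. Then $\sigma(c-c')$ is contained in $S$. It is also
contained in $\sigma(\xi-c)\cup\sigma(\xi-c')$, which misses $S$. So $c=c'$ by
Lemma~\ref{lem:limit}(1).

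For $W\subset V$ with $|W|=d^++d^-$, let $\mathcal P_W$ be the set of pairs
$(c,c')\in\bD^+\times\bD^-$ of admissible elements with
$\sigma(c)\sqcup\sigma(c')=W$. Thus $|\mathcal P_W|\le2^{|W|}$. We claim that,
for $(b,b')\in\bD^+\times\bD^-$,
\begin{equation}\label{eq:closed}
 (c,c')\in\mathcal P_W,\quad b+b'=c+c'\text{ in }A
 \qquad\Longrightarrow\qquad(b,b')\in\mathcal P_W.
\end{equation}
By \eqref{eq:sigma}, $\sigma(c)\subset\sigma(c+c')\cup\sigma(c')$, and
likewise with $c$ and $c'$ exchanged. So $\sigma(c+c')=W$, and therefore
$W\subset\sigma(b)\cup\sigma(b')$. The maximality of $d^\pm$ forces
$\sigma(b)$ and $\sigma(b')$ to partition $W$ into sets of sizes $d^+$ and
$d^-$. Next let
\[
 \zeta=(\xi-c)-c'=(\xi-c')-c.
\]
These two expressions show that $\sigma(\zeta)$ misses $\sigma(c)$ and
$\sigma(c')$, and so misses $W$. Since $\xi-b=\zeta+b'$ and
$\xi-b'=\zeta+b$, both $b$ and $b'$ are admissible. This proves
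\eqref{eq:closed}.

For each of the finitely many pairs $(c,c')$ in the sets $\mathcal P_W$,
choose disjoint $I,I'$ as in Lemma~\ref{lem:limit}(3). Let $J$ be a finite set
containing all these $I$ and $I'$. Then $\bD(J)$ contains every admissible
element. Realize $\bD(J)$ by clusters for a large $s$.

For $y\in\cG_{1,1}$, the \emph{fiber} of $y$ is the set of all
$(b,b')\in\cC^+\times\cC^-$ with $b+b'=y$. Let $(c,c')\in\mathcal P_W$ and
$y=c+c'$. Because $I$ and $I'$ are disjoint, $c$ and $c'$ occur together in a
representation of $\sum_{i\in I\cup I'}(u_i+v_i)$. They can be replaced there
by any pair in the fiber of $y$. So every such pair lies in $\cD(I\cup I')$,
and by \eqref{eq:closed} it belongs to $\mathcal P_W$. Thus $\mathcal P_W$ is
a union of complete fibers. None of these is the fiber of the component
containing $0$, which has at least $\nu\ge s$ members $(c,-c)$.

For $c\in\cC^+$ put $Q_c=\sum_{\alpha\in c\cap\Lambda_t}a_\alpha z^\alpha$ and
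$Q_{-c}=\overline{Q_c}$. For every $y\in\cG_{1,1}$ we have, on $\mathbb T^n$,
\[
 \sum_{\substack{(b,b')\in\cC^+\times\cC^-\\ b+b'=y}}Q_bQ_{b'}
 =\sum_{\delta\in y}\Gamma_\delta(Q)z^\delta.
\]
Summing over the fibers in $\mathcal P_W$ and using \eqref{eq:Qflat}, we
obtain
\begin{equation}\label{eq:small}
 \Bigl\|\sum_{(c,c')\in\mathcal P_W}Q_cQ_{c'}\Bigr\|_\infty\le2N^3e^{-t}.
\end{equation}

Now regard the $f_S$ and $g_T$ of Lemma~\ref{lem:permanent} as indeterminates,
with $d=d^+$, $e=d^-$, $S_i=\sigma(c_i^+)$ and $T_i=\sigma(c_i^-)$. That lemma
and the Nullstellensatz give a polynomial identity
\[
 \Bigl(\prod_{i=1}^kf_{S_i}g_{T_i}\Bigr)^\ell=\sum_WR_W\Phi_W,
\]
in which $\ell\ge1$ and the polynomials $R_W$ do not depend on $s$. Substitute
$f_{\sigma(c)}=Q_c$ for admissible positive $c$ and $g_{\sigma(c)}=Q_c$ for
admissible negative $c$, and set the other variables to $0$. Then $\Phi_W$
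becomes the sum in \eqref{eq:small}. Since $\|Q_c\|_\infty\le N$, the
right-hand side has supremum norm at most $N^{O(1)}e^{-t}$.

Each $c_i^\pm$ is isolated by Lemma~\ref{lem:family}(2), so $Q_{c_i^\pm}$ has
a coefficient of modulus at least $e^{-t/s}$. Taking the Mahler measure of the
left-hand side and using \eqref{eq:mahler}, we find
\[
 \bigl(2^{-N}e^{-t/s}\bigr)^{2k\ell}\le N^{O(1)}e^{-t}.
\]
Here $k$, $\ell$ and the implied constant are fixed, $N=s^C$, and
$t\ge\exp(s^9)$. The inequality is false for large $s$. This contradiction
proves Theorem~\ref{thm:flat}.\qed

\section{Proof of Theorem A}\label{sec:proofA}

\begin{proof}
Let $P$ be supported in $\Lambda$, with at least two terms, and suppose that
$\|P\|_{\ell_2}=1$ and $\|P\|_{\ell_{q_m}}\ge\|P\|_\infty$. Choose an integer
$C>10/\varepsilon$ and put $s=\lceil N^{1/C}\rceil$. For large $N$ we have
$N\le s^C$, $1/(5N^2)\ge s^{-3C}$ and $s^{10}\le N^\varepsilon-1$. By
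Lemma~\ref{lem:reduction}(1), again for large $N$,
\[
 E(P)\le N^{1/m}-1\le\frac{2\log N}m\le\exp\bigl(-\exp(s^{10})\bigr).
\]
By Theorem~\ref{thm:flat}, at most one coefficient of $P$ has modulus at least
$1/(5N^2)$. Lemma~\ref{lem:reduction}(2) now shows that $P$ satisfies the
conclusion of (3). In particular, $\Lambda$ contains a progression. Since
monomials give equality, this proves (1) and (3).

For (2), we recall the example of \cite[Lemma~2.1]{PT}. If
$\alpha,\alpha\pm\beta\in\Lambda$ with $\beta\ne0$, then
$z^\alpha+\eta z^{\alpha+\beta}-\eta z^{\alpha-\beta}$ has supremum norm
$(1+4\eta^2)^{1/2}$ and coefficient norm $(1+2\eta^{q_m})^{1/q_m}$. As
$q_m<2$, it is violating for small $\eta>0$.
\end{proof}

\section{Proof of Theorem B}\label{sec:proofB}

\begin{proof}
Take $P$ as in the preceding proof. It suffices to show that $P$ cannot have
two coefficients of modulus at least $1/(5N^2)$. Their exponents would have
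the same total degree, so they would differ in at least two coordinates. One
of these coordinates, after subtraction of its minimum, is a Freiman map into
$\{0,\dots,L\}$. Lemmas~\ref{lem:annulus} and~\ref{lem:reduction}(1) would
then give
\[
 (10LN^2)^{-L}\le N^2E(P)\le\frac{2N^2\log N}m<\frac{N^3}m,
\]
contrary to the hypothesis on $m$.
\end{proof}

\section{Proof of Theorem C}\label{sec:proofC}

\begin{proof}
(1) The function $\exp(w-w^{-1})=\sum_{k\in\mathbb Z}J_kw^k$ has modulus $1$
on $\mathbb T$. Its coefficients are the Bessel values
\[
 J_k=\sum_{j\ge0}\frac{(-1)^j}{j!\,(j+k)!},\qquad J_{-k}=(-1)^kJ_k\qquad(k\ge0).
\]
These series alternate with nonincreasing terms. So $|J_k|\le1/|k|!$ and
$|J_0|\le\frac14<\frac12\le J_1$. Put
\[
 P(z_1,z_2)=\sum_{|k|\le K}J_k\,z_1^{K+k}z_2^{m-K-k},\qquad
 \eta=\sum_{|k|>K}|J_k|\le\frac4{(K+1)!}\le\frac1{10m}.
\]
Then $\|P\|_\infty\le1+\eta$ and $\|P\|_{\ell_2}\ge1-\eta$. The largest
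coefficient modulus occurs at a pair $\pm k\ne0$, so its square is at most
$\frac12\|P\|_{\ell_2}^2$. It follows that
$\|P\|_{\ell_{q_m}}\ge2^{1/(2m)}\|P\|_{\ell_2}$. Finally,
\[
 \log\frac{1+\eta}{1-\eta}\le3\eta\le\frac3{10m}<\frac{\log2}{2m},
\]
so $P$ is violating.

(2) We apply the Fej\'er truncation used in \cite[Section~5]{PT} to the
multiaffine Rudin--Shapiro polynomials (see \cite{Rudin}). Define $R_0=S_0=1$
and
\[
 R_j=R_{j-1}+z_jS_{j-1},\qquad S_j=R_{j-1}-z_jS_{j-1}.
\]
Then $|R_j|^2+|S_j|^2=2^{j+1}$ on the torus, and
$R_j=\sum_{\alpha\in\{0,1\}^j}\epsilon_\alpha z^\alpha$ with
$\epsilon_\alpha=\pm1$. Take $r=2\lfloor3m/4\rfloor$ and $h=m-r/2\ge m/4$.
With $|\alpha|=\sum_i\alpha_i$, put
\[
 P(z_0,z)=\sum_{\substack{\alpha\in\{0,1\}^r\\ \left||\alpha|-r/2\right|\le h}}
 \Bigl(1-\frac{\bigl||\alpha|-r/2\bigr|}{h+1}\Bigr)
 \epsilon_\alpha z_0^{m-|\alpha|}z^\alpha.
\]
This polynomial is $m$-homogeneous. The function $P(1,z)$ is the average of
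$e^{-ir\theta/2}R_r(e^{i\theta}z)$ against the Fej\'er kernel of order $h$.
Hence $\|P\|_\infty\le2^{(r+1)/2}$. By Chebyshev's inequality, all but
$o(2^r)$ of the vectors $\alpha$ satisfy
$\bigl||\alpha|-r/2\bigr|\le m^{3/4}$. Therefore
\[
 \frac{\|P\|_{\ell_{q_m}}}{\|P\|_\infty}
 \ge(1-o(1))\,2^{r/(2m)-1/2}=2^{1/4}-o(1).
\]
The support of $P$ projects injectively into $\{0,1\}^r$. It is thus
progression-free, has width at most $1$, and has at most $2^{3m/2}$ elements.
\end{proof}

\end{document}
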